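\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Hone}{\mathcal H_1}

\begin{document}

\title[Pointed rigidity theorems for the scalar curvature]{On pointed rigidity theorems for the scalar curvature and the isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B(p,r_0)$ be a geodesic ball of dimension $n\ge3$ with scalar curvature $R\ge n(n-1)K$. We prove that it is isometric to a ball in the space form of curvature $K$, provided that the isoperimetric inequality of this space form holds for small perturbations of the geodesic balls centered at the one point $p$. The earlier theorems of L.~Cheng assume the inequality near every point. If the bound on $R$ holds only on average over the concentric balls, then the curvature agrees with that of the space form to infinite order at $p$, and for $n\ge4$ an example shows that constant curvature need not follow. We also prove rigidity under a lower bound for the volume element at $p$. This answers Cheng's questions on spherical and hyperbolic rigidity for the weighted metrics $\left(\cos\frac{d_g(p,x)}2\right)^{-4}g$ and $\left(\cosh\frac{d_g(p,x)}2\right)^{-4}g$.
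\end{abstract}

\maketitle

\section{Introduction}

A basic problem on lower scalar curvature bounds, posed by Gromov \cite[Problem C]{G}, is to find conditions that can be checked and that force a metric to be rigid. In this paper we give such conditions which refer to a single base point.

The model is the equality case of the Bishop--Gromov theorem: if $Rc\ge0$ on $B(p,r_0)$ and this ball has at least the Euclidean volume, then it is a Euclidean ball. Cheng \cite[Theorem 1.1]{C1} found a counterpart for the scalar curvature $R$. He proved that an open set $V$ is flat if
\begin{equation}\label{cheng}
\int_VR\,dvol\ge0\qquad\text{and}\qquad I(V):=\inf_{\Omega\subset V}\frac{\Area(\partial\Omega)}{\Vol(\Omega)^{\frac{n-1}n}}\ge I(\mathbb R^n).
\end{equation}
In \cite{C2} he extended this to all space forms, allowing an error $o(\Vol(\Omega)^{\frac{n+3}n})$ in the isoperimetric inequality. Versions for the logarithmic Sobolev and Nash inequalities are in \cite{C1,C2,CL}. All these results assume the inequality at arbitrarily small scales near \emph{every} point, and determine the curvature at each point separately. Our first theorem shows that, as in the Bishop--Gromov theorem, one center suffices.

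Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n\ge3$, and $M_K$ is the simply connected space form of curvature $K$, with metric $dr^2+\sn_K(r)^2\sigma$. Here $\sigma$ is the round metric on $\mathbb S^{n-1}$. When we speak of a ball $B(p,r_0)$, we assume that $B(p,r)\Subset M$ for $r<r_0$, and that $r_0\le\pi/\sqrt K$ if $K>0$. Let $I_K(v)$ be the area of a geodesic sphere of $M_K$ enclosing volume $v$, and let $I_K(v)=0$ if there is no such sphere. For $\psi\in C^\infty(\mathbb S^{n-1})$ put
$$
\Omega(r,\psi)=\exp_p\{t\theta:\ |\theta|=1,\ 0\le t<r(1+\psi(\theta))\},\qquad
\D(\Omega)=\Area(\partial\Omega)-I_K(\Vol\Omega),
$$
where area means $(n-1)$-dimensional Hausdorff measure.

\begin{thm}\label{main}
Suppose that $R\ge n(n-1)K$ on $B(p,r_0)$. Suppose also that, for some integer $k$ and some $\delta>0$,
\begin{equation}\label{hyp}
\D(\Omega(r,\psi))\ge0\qquad\text{whenever }\|\psi\|_{C^k}<\delta\text{ and }r(1+\psi)<r_0 .
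\end{equation}
Then $B(p,r_0)$ is isometric to a ball of radius $r_0$ in $M_K$.
\end{thm}

\begin{rem}
Under \eqref{cheng}, small geodesic balls give $R\le0$, hence $R\equiv0$, and Theorem \ref{main} applies at every point of $V$. So it contains \cite[Theorem 1.1]{C1}. The number $\delta$ may be arbitrarily small and $k$ arbitrarily large. No assumption is made on the injectivity radius, or on small domains away from $p$.
\end{rem}

\begin{rem}\label{balls}
For $n\ge4$ one cannot restrict \eqref{hyp} to $\psi=0$. The product $\mathbb S^2\times\mathbb H^2\times\mathbb R^{n-4}$ has $R=0$, and the expansion of Gray and Vanhecke \cite{GV} gives
$$\Vol B(x,r)=\omega_nr^n\Big(1+\frac{r^4}{45(n+2)(n+4)}+O(r^6)\Big).$$
Hence all its small geodesic balls satisfy the Euclidean isoperimetric inequality.
\end{rem}

We next replace the pointwise bound on $R$ by an integral one, as in \eqref{cheng}, and allow errors in both hypotheses.

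\begin{thm}\label{jet}
Let $d\ge2$. Suppose that, for some $k$ and $\delta>0$, as $r\to0$,
\begin{equation}\label{avg}
\fint_{B(p,r)}R\,dvol\ge n(n-1)K-o(r^{2d-2}),\qquad
\inf_{\|\psi\|_{C^k}<\delta}\D(\Omega(r,\psi))\ge-o(r^{n-1+2d}).
\end{equation}
Then $\sec_g=K$ at $p$, and $\nabla^iRm(p)=0$ for $1\le i\le d-2$. In particular, if $g$ is real analytic and \eqref{avg} holds without the error terms, then $\sec_g=K$ near $p$.
\end{thm}

The case $d=2$, applied at every point, is the isoperimetric theorem of \cite{C2}. For smooth metrics the last conclusion fails, so the pointwise bound in Theorem \ref{main} cannot be replaced by averages.

\begin{prop}\label{example}
For every $n\ge4$ there is a smooth metric on a ball $B(p,r_0)$ which satisfies \eqref{hyp} with $K=0$, and has $\int_{B(p,r)}R\,dvol>0$ for all $0<r<r_0$.
\end{prop}

We do not know whether such a metric exists for $n=3$. Theorems \ref{main} and \ref{jet} rest on the following comparison theorem, which is quantitative and is rigid at each single radius. We write $\mathring A$ for the trace-free second fundamental form and $R_0=n(n-1)K$.

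\begin{thm}\label{comparison}
Let $k\ge6$, and let $K$ lie in a compact subset of $(-\infty,\pi^2)$. There are $\epsilon_0,c,C>0$, depending only on $n$, $k$ and this subset, with the following property. Suppose that $\inj(p)>1$, write $g=dr^2+\sn_K(r)^2\gamma_r$ in polar coordinates at $p$, and assume that
$$\epsilon:=\|\gamma-\sigma\|_{C^{k+4}([0,1]\times\mathbb S^{n-1})}\le\epsilon_0 .$$
Then for $0<r\le1-C\epsilon$ there are domains $\Omega_r=\Omega(r,\psi_r)$ with $\|\psi_r\|_{C^k}\le C\epsilon r$, whose boundaries $\Sigma_r$ form a foliation, such that
\begin{equation}\label{comp}
-\D(\Omega_r)\ge\int_0^r(r-t)\int_{\Sigma_t}\Big\{c|\mathring A|^2+c(R-R_0)_+-C(R-R_0)_-\Big\}\,dA\,dt .
\end{equation}
If $R\ge R_0$ on $\Omega_r$ and $\D(\Omega_r)\ge0$ for one such $r$, then $\sec_g=K$ on $\Omega_r$.
\end{thm}

\begin{rem}
Some smallness assumption is needed when $n\ge4$. If the first factor is small enough, $\mathbb S^2\times\mathbb H^{n-2}$ has $R>0$. It also has positive Cheeger constant, so every domain of large volume satisfies the strict Euclidean isoperimetric inequality.
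\end{rem}

By Remark \ref{balls}, Euclidean lower bounds for the volumes of the balls $B(p,r)$, together with $R\ge0$, do not imply flatness. A lower bound for the volume element in each direction does, and here any rotationally symmetric model is allowed.

\begin{thm}\label{density}
Let $\bar g=dr^2+f(r)^2\sigma$ be a smooth metric on the ball of radius $r_0$ in $T_pM$, with scalar curvature $\bar R(r)$. Suppose that for all $r<r_0$ and all unit vectors $\theta$,
$$R(\exp_pr\theta)\ge\bar R(r)\qquad\text{and}\qquad\mathcal J(r,\theta)\ge f(r)^{n-1},$$
where $\mathcal J\,dr\,d\sigma=\exp_p^*dvol_g$. Then $\exp_p^*g=\bar g$.
\end{thm}

Cheng also considered the weighted metric
$$h=\Big(\sn_K'\tfrac{d_g(p,x)}2\Big)^{-4}g,$$
which is flat when $(M,g)=M_K$. For $K=-1$ he proved that $R_g\ge-n(n-1)$ and $I(B(p,r_0),h)\ge I(\mathbb R^n)$ imply that the ball is hyperbolic \cite[Theorem 1.8]{C1}. He asked whether the same holds for $K=1$ \cite[Remark 1.9]{C1}, and whether the logarithmic Sobolev inequality suffices for $K=\pm1$. In these cases he obtained $\sec_g=K$ only at the point $p$ \cite[Theorem 1.10]{C1}. Both questions have a positive answer.

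\begin{thm}\label{weighted}
Let $K\ne0$ and $R_g\ge n(n-1)K$ on $B=B(p,r_0)$. Suppose that $I(B,h)\ge I(\mathbb R^n)$, or only that for some $\tau_0>0$
\begin{equation}\label{LSI}
\mathcal L_\tau(f):=\int_B\big(4\tau|\nabla f|_h^2-f^2\log f^2\big)\,dvol_h-n-\frac n2\log(4\pi\tau)\ge0
\end{equation}
for all $\tau<\tau_0$ and all $f\in W_0^{1,2}(B)$ with $\int_Bf^2dvol_h=1$. Then $(B,g)$ is isometric to a ball of radius $r_0$ in $M_K$.
\end{thm}

We close with related work and the sources of our tools. In dimension three, isoperimetric comparison under a scalar curvature bound comes from the Hawking mass and the Gauss--Bonnet theorem. See Bray \cite{Br} and Eichmair \cite{Ei} for the isoperimetric profile, \cite{BF,AFNP} for the inverse mean curvature flow, and \cite{MTB} for perturbed small spheres. Our Section 3 is modeled on Bray's differential inequality, with Lemma \ref{sphere} in place of Gauss--Bonnet. Spheres whose mean curvature is constant modulo first harmonics were constructed by Ye \cite{Ye}, Pacard and Xu \cite{PX}, and Nardulli \cite{N}. Perturbative rigidity and volume comparison for balls with a fixed boundary metric were studied by Miao and Tam \cite{MT}, Brendle and Marques \cite{BM}, and Yuan \cite{Yu}. We use Ebin's slice \cite{Eb} in a similar way to \cite{BM}, but on the leaves of a foliation. An infinitesimal precursor of Theorem \ref{density} is the identity $\Delta R(p)=-\frac16|W|^2(p)$ in conformal normal coordinates \cite{LP}.

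Section 2 contains variation formulas and estimates for nearly round spheres. Theorems \ref{comparison} and \ref{main} are proved in Section 3, Theorem \ref{jet} and Proposition \ref{example} in Section 4, and Theorems \ref{density} and \ref{weighted} in Section 5.

\section{Preliminaries}

We write $m=n-1$, $S=\mathbb S^m$, $|S|$ for its area, and $s=\sn_K$. The coordinate functions $\theta^1,\dots,\theta^n$ on $S$ span $\Hone=\ker(\Delta_\sigma+m)$. The positive constants $c$ and $C$ may change from line to line.

If a hypersurface $\Sigma$ with unit normal $\nu$ moves with velocity $N\nu$, then its shape operator $A$ satisfies
\begin{equation}\label{riccati}
\dot A=-\nabla^2N-N\big(A^2+Rm(\cdot,\nu)\nu\big).
\end{equation}
Taking the trace and using the Gauss equation, we get for $H=\tr A$
\begin{equation}\label{Hdot}
2\dot H=-2\Delta_\Sigma N+\Big(R_\Sigma-R-|\mathring A|^2-\frac{m+1}mH^2\Big)N .
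\end{equation}

The next formula is a standard use of the potentials of Miao and Tam \cite{MT}.

\begin{lem}\label{first}
Let $D$ be a geodesic ball of radius $\rho$ in $(M_K,\bar g)$, and let $W(x)=\int_{t(x)}^\rho s$, where $t$ is the distance from the center of $D$. The first variation of $\D(D)$ at $\bar g$ in the direction of a symmetric tensor $\zeta$ is
$$-\frac1{2s(\rho)}\int_DW\,R'(\zeta),\qquad\text{where }R'(\zeta)=-\Delta\tr\zeta+\dv\dv\zeta-mK\tr\zeta$$
is the linearized scalar curvature.
\end{lem}

\begin{proof}
We have $\nabla^2W=-s'(t)\bar g$ and $KW=s'(t)-s'(\rho)$. Integration by parts gives
$$\int_DW\,R'(\zeta)=ms'(\rho)\int_D\tr\zeta-s(\rho)\int_{\partial D}\tr_{\partial D}\zeta .$$
It remains to note that $I_K'(\Vol D)=ms'(\rho)/s(\rho)$.
\end{proof}

We need the following form of the slice theorem \cite{Eb}.

\begin{lem}\label{gauge}
If $\gamma$ is a metric on $S$ and $\epsilon=\|\gamma-\sigma\|_{C^5}$ is small, then there is a diffeomorphism $\Phi$ with
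$$\Phi^*\gamma=e^{2\phi}(\sigma+T),\qquad\tr_\sigma T=0,\quad\dv_\sigma T=0,\quad\phi\perp\Hone .$$
The data depend continuously on $\gamma$, and $\|\Phi-\mathrm{id}\|_{C^3}+\|\phi\|_{C^{2,1/2}}+\|T\|_{C^{2,1/2}}\le C\epsilon$.
\end{lem}

\begin{proof}
For a small vector field $X\in C^{3,1/2}$ orthogonal to the Killing fields, put $\Phi=\exp X$ and define $\phi,T$ by the first two conditions. Let $\Pi_1$ be the projection onto $\Hone$. The map $(X,\gamma)\mapsto(\dv_\sigma T,\Pi_1\phi)$ is $C^1$, and its first component lies in the space of $C^{1,1/2}$ one-forms orthogonal to the conformal Killing fields. Its derivative in $X$ at $(0,\sigma)$ is
$$X\mapsto\big(\dv(\mathcal L_X\sigma)^\circ,\ \tfrac1m\Pi_1\dv X\big).$$
The first operator is elliptic and self-adjoint, and its kernel is the sum of the Killing fields and $\nabla\Hone$. The second maps $\nabla\Hone$ isomorphically onto $\Hone$. So the implicit function theorem applies.
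\end{proof}

Put $\E(\gamma)=\|\phi\|_{H^1}^2+\|T\|_{H^1}^2$. If $\E(\gamma)=0$, then $\gamma$ is round. The following lemma is the key estimate. Its averages are taken with respect to $\gamma$.

\begin{lem}\label{sphere}
Let $\gamma$ be as in Lemma \ref{gauge}, with area $|S|$, and let $L=-2\Delta_\gamma+R_\gamma-m(m+1)$. There are functions $w_0,\dots,w_n$ with $\fint w_0=1$ and $|w_0-1|+|w_i-\theta^i|\le C\epsilon$ such that
\begin{equation}\label{tests}
-C\E\le\fint w_0(LN+2m)\le-c\E,\qquad\Big|\fint w_i(LN+2m)\Big|\le C\E\quad(1\le i\le n)
\end{equation}
for every $N\in C^2(S)$ with $\fint N=1$ and $\|N-1\|_{C^1}\le c$. Moreover, for some $\Lambda=\Lambda(m)$,
\begin{equation}\label{GB}
\fint\big(R_\gamma-m(m-1)\big)\le\Lambda\fint\big(R_\gamma-m(m-1)\big)^2 .
\end{equation}
\end{lem}

\begin{proof}
After pulling back by $\Phi$ we may assume $\gamma=e^{2\phi}(\sigma+T)$. The area condition gives $\int\phi\,d\sigma=O(\E)$. The linearization of $R_\gamma-m(m-1)$ is $-2(m-1)(\Delta+m)\phi$, since $T$ does not contribute to it. Let $B_\gamma(u,v)=\int uLv\,dA_\gamma$. The density $R_\gamma\,dA_\gamma/d\sigma$ is the sum of a divergence of an expression linear in $\nabla\gamma$, an expression quadratic in $\nabla\gamma$, and a function of $\gamma$, where $\nabla$ is the connection of $\sigma$. After one integration by parts, Taylor's formula therefore gives
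\begin{align}
|(B_\gamma-B_\sigma)(u,v)|&\le C\E^{1/2}\|u\|_{C^1}\|v\|_{H^1},\label{B1}\\
|(B_\gamma-B_\sigma-B')(u,v)|&\le C\E\|u\|_{C^1}\|v\|_{C^1},\label{B2}
\end{align}
where
$$
B'(u,v)=\int\Big\{2(m-2)\phi\langle\nabla u,\nabla v\rangle-2T(\nabla u,\nabla v)-\big(2(m-1)(\Delta+m)\phi+2m^2\phi\big)uv\Big\}d\sigma .
$$

Define $w_0=1-(m-1)(\phi-\fint\phi)$ and $\ell(u)=B_\gamma(u,w_0)+2m\int u\,dA_\gamma$. We expand $\ell$ by \eqref{B1} and \eqref{B2}. The terms of order zero cancel. The terms of order one are
$$B'(u,1)+2(m-1)\int u(\Delta+m)\phi\,d\sigma+2m^2\int u\phi\,d\sigma=0 .$$
Hence
\begin{equation}\label{ell}
|\ell(u)|\le C\E\|u\|_{C^1}.
\end{equation}
Next, $\ell(1)=\int(R_\gamma-m(m-1))w_0\,dA_\gamma$. Put $Q(\phi)=\int(|\nabla\phi|^2-m\phi^2)d\sigma$. The second variation formula for the total scalar curvature at fixed volume \cite[4.60]{Be} reads
$$
\int\big(R_\gamma-m(m-1)\big)dA_\gamma=(m-1)(m-2)Q(\phi)-\frac14\int\big(|\nabla T|^2+2|T|^2\big)d\sigma+O(\epsilon\E).
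$$
Also, $\int(R_\gamma-m(m-1))(w_0-1)\,dA_\gamma=-2(m-1)^2Q(\phi)+O(\epsilon\E)$. Adding these, we get
\begin{equation}\label{ell1}
\ell(1)=-m(m-1)Q(\phi)-\frac14\int\big(|\nabla T|^2+2|T|^2\big)d\sigma+O(\epsilon\E)\le-c\E,
\end{equation}
because $\phi\perp\Hone$ and $\int\phi\,d\sigma=O(\E)$. Since $\int w_0(LN+2m)dA_\gamma=\ell(1)+\ell(N-1)$, the first part of \eqref{tests} follows from \eqref{ell} and \eqref{ell1}. Inequality \eqref{GB} follows from \eqref{ell1}, the bound $\|w_0-1\|_{L^2}^2\le C\E$, and the Cauchy--Schwarz inequality.

It remains to construct $w_i$. As $\nabla^2\theta^i=-\theta^i\sigma$, the term with $T$ in $B'(u,\theta^i)$ integrates to zero. So $B'(u,\theta^i)=\int uF_i\,d\sigma$, with $\|F_i\|_{H^{-1}}\le C\E^{1/2}$ and $\|F_i\|_{C^0}\le C\epsilon$. For $v=b\cdot\theta$ with $|b|=1$ we have $|\nabla v|^2=1-v^2$ and $(\Delta+m)v^2=2-(m+2)v^2$. Thus the terms with $\phi v^2$ cancel, and
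$$B'(v,v)=-2m\int\phi\,d\sigma=O(\E).$$
By polarization, $\Pi_1F_i=O(\E)$. Let $z_i\perp\Hone$ solve $2(\Delta+m)z_i=F_i-\Pi_1F_i$. Then $\|z_i\|_{H^1}\le C\E^{1/2}$ and $\|z_i\|_{C^1}\le C\epsilon$. For $w_i=\theta^i+z_i$, \eqref{B1} and \eqref{B2} give $|B_\gamma(u,w_i)|\le C\E\|u\|_{C^1}$. Therefore
$$\int w_i(LN+2m)\,dA_\gamma=B_\gamma(N-w_0,w_i)+\ell(w_i)=O(\E).\qedhere$$
\end{proof}

\section{Proofs of Theorem \ref{comparison} and Theorem \ref{main}}

We first describe the strategy. We foliate the ball by spheres whose mean curvature is constant modulo $\Hone$, and test \eqref{Hdot} on each leaf with the functions of Lemma \ref{sphere}. The test with $w_0$ gives a second order differential inequality for the isoperimetric deficit, with a source term of the right sign. Its errors involve the non-constant part of the mean curvature. The tests with $w_1,\dots,w_n$ show that this part is controlled by the same source term, so the errors can be absorbed. Theorem \ref{main} then follows by continuation in the radius, since the metric is close to the model slightly beyond the largest radius up to which it equals the model.

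\begin{proof}[Proof of Theorem \ref{comparison}]
\emph{Step 1. The foliation.} Extend $\gamma$ slightly beyond $r=1$, with comparable norm. The leaves with $r\le1-C\epsilon$ will not meet the extension. Let $\bar V(r)$ be the volume of the $r$-ball in $M_K$, and let $\Pi$ be the projection onto the spherical harmonics of degree at least $2$. For small $\psi\in C^{k,1/2}(S)$ orthogonal to $\Hone$, let $H[r,\psi]$ be the mean curvature of $\partial\Omega(r,\psi)$, as a function of $\theta$. We solve
$$F(r,\psi):=\Big(\frac{\Vol\Omega(r,\psi)}{\bar V(r)}-1,\ \Pi\big(rH[r,\psi]\big)\Big)=0 .$$
The map $F$ is computed from the rescaled metrics $dx^2+r^{-2}s(rx)^2\gamma_{rx}$, which are smooth in $r$ up to $r=0$. Since $\gamma_0=\sigma$, both $\gamma_{rx}-\sigma$ and $r\partial_r\gamma_{rx}$ are $O(\epsilon r)$ in $C^{k+3}$. If $\gamma\equiv\sigma$, then $F(r,0)=0$, and the derivative of $F$ in $\psi$ is
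$$\psi\mapsto\Big(c_1(r)\fint\psi,\ -c_2(r)(\Delta+m)\Pi\psi\Big),$$
with $c_1,c_2$ positive and continuous on $[0,1]$. This is a uniformly invertible operator. The implicit function theorem and elliptic regularity give a solution $\psi_r(\theta)$, smooth up to $r=0$, with
$$\|\psi_r\|_{C^k}+\|r\partial_r\psi_r\|_{C^k}\le C\epsilon r .$$
So the $\Sigma_r$ form a foliation, and $\Vol\Omega_r=\bar V(r)$. Their normal speed satisfies $\|N-1\|_{C^1}\le C\epsilon r$ and $\int_{\Sigma_r}N=|S|s^m$. Write
$$\Area(\Sigma_r)=|S|s^m(1+\alpha),\qquad H=m\frac{s'}s+\xi,\qquad\xi=\beta+a\cdot\theta,$$
where $\alpha,\beta\in\mathbb R$ and $a\in\mathbb R^n$ depend on $r$, and $|\alpha|+s|\beta|+s|a|\le C\epsilon r$. Put
$$X=s^m\alpha,\qquad Y=s^{m+1}\beta,\qquad Z=s^{m+1}a,\qquad y=|X|+|Y|+|Z| .$$
Then $\D(\Omega_r)=|S|X(r)$ and $y=O(r^{m+1})$.

\emph{Step 2. The differential system.} Since $\frac d{dr}\Area(\Sigma_r)=\int HN$ and $\fint N\theta=O(\epsilon r)$,
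\begin{equation}\label{X}
sX'=Y+O(\epsilon ry).
\end{equation}
Let $\rho=s(1+\alpha)^{1/m}$, $\hat\gamma=\rho^{-2}g|_{\Sigma_r}$ and $\hat N=(1+\alpha)N$. Then $\hat\gamma$ has area $|S|$, $\|\hat\gamma-\sigma\|_{C^5}\le C\epsilon r$, and $\fint\hat N=1$. Let $L,\E,w_0,\dots,w_n$ be associated with $\hat\gamma$ by Lemma \ref{sphere}, and put $P=\rho^2(R-R_0+|\mathring A|^2)$. Equation \eqref{Hdot} becomes
$$L\hat N=P\hat N+\Big[\rho^2\Big(R_0+\frac{m+1}mH^2\Big)-m(m+1)\Big]\hat N+2\rho^2(1+\alpha)\dot H .$$
Since $s'^2+Ks^2=1$, the square bracket equals $2(m+1)(\alpha+ss'\xi)+O(\epsilon rs^{-m}y)$. Since $|\nu(\theta)|\le C\epsilon$, we have $s^2\dot H=-m+s^2(\beta'+a'\cdot\theta)+O(\epsilon rs^{-m}y)$. Finally, $\rho^2(1+\alpha)=s^2(1+\frac{m+2}m\alpha+O(\alpha^2))$. Substituting, we obtain
\begin{equation}\label{leaf}
s^m(L\hat N+2m)=s^mP\hat N+2\big(sY'-X+sZ'\cdot\theta\big)+O\big(\epsilon r(y+s|Y'|+s|Z'|)\big).
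\end{equation}
Define
$$
E=s^m\Big(\E+\rho^2\fint_{\Sigma_r}\big(|R-R_0|+|\mathring A|^2\big)\Big),\qquad
q=\frac{s^m}2\fint w_0\big(P\hat N-L\hat N-2m\big).
$$
By \eqref{tests} and $\hat Nw_0=1+O(\epsilon r)$,
\begin{equation}\label{q}
|q|\le CE,\qquad q\ge cE-Cs^{m+2}\fint_{\Sigma_r}(R-R_0)_- .
\end{equation}
Now average \eqref{leaf} against $w_0$ and against $w_i$. Up to errors $O(\epsilon r)$ we have $\fint w_0\theta=0$, $\fint w_i=0$ and $\fint w_i\theta^j=\delta_{ij}/n$. By \eqref{tests} we first get $s|Y'|+s|Z'|\le C(E+y)$ for small $\epsilon_0$, and then
\begin{equation}\label{YZ}
sY'=X-q+O\big(\epsilon r(E+y)\big),\qquad s|Z'|\le CE+C\epsilon ry .
\end{equation}

\emph{Step 3. Integration.} Let $\lambda(r,t)=\int_t^r1/s$. For $0<t<r\le1$, the function $e^\lambda$ is comparable to $r/t$, and $G(r,t)=\sinh\lambda(r,t)/s(t)$ is comparable to $(r-t)/t^2$. We apply variation of constants to \eqref{X} and \eqref{YZ}. There is no contribution from $r=0$, because $y=o(r)$. First,
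$$\frac{y(r)}r\le C\int_0^r\frac{E}{t^2}\,dt+C\epsilon\int_0^r\frac{y}t\,dt,$$
so Gronwall's inequality gives
\begin{equation}\label{y}
y(r)\le Cr\int_0^r\frac{E}{t^2}\,dt .
\end{equation}
Second,
$$-X(r)=\int_0^rG(r,t)\big(q+O(\epsilon tE)\big)dt+O\Big(\epsilon r\int_0^r\frac yt\,dt\Big).$$
Inserting \eqref{y} and changing the order of integration, we arrive at
\begin{equation}\label{key}
-X(r)=\int_0^rG(r,t)q(t)\,dt+O\Big(\epsilon r\int_0^r\frac{r-t}{t^2}E(t)\,dt\Big).
\end{equation}
For small $\epsilon_0$, \eqref{q} and \eqref{key} yield
\begin{equation}\label{key2}
-X(r)\ge\int_0^r\frac{r-t}{t^2}\Big(cE-Ct^{m+2}\fint_{\Sigma_t}(R-R_0)_-\Big)dt,
\end{equation}
which implies \eqref{comp}.

\emph{Step 4. Rigidity.} If $R\ge R_0$ on $\Omega_r$ and $X(r)\ge0$, then $E=0$ on $(0,r)$ by \eqref{key2}, and $y=0$ there by \eqref{y}. So each of these leaves is a round sphere of radius $s$, with $A=(s'/s)\mathrm{Id}$. By \eqref{leaf}, $N-1$ is a first spherical harmonic of the leaf, hence $s^2\nabla^2N=-(N-1)\mathrm{Id}$. The Gauss equation shows that the planes tangent to the leaf have curvature $(1-s'^2)/s^2=K$. The Codazzi equation shows that the components of $Rm$ with exactly one normal entry vanish. By \eqref{riccati},
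$$s^2N\,Rm(\cdot,\nu)\nu=\big(1+(N-1)-Ns'^2\big)\mathrm{Id}=s^2NK\,\mathrm{Id}.$$
Hence $\sec_g=K$ on $\Omega_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $k\ge6$. Let $r_*\in[0,r_0]$ be the largest radius such that $\exp_p$ is an isometry from the model $r_*$-ball onto $B(p,r_*)$, and suppose $r_*<r_0$. If $r_*>0$, then $\gamma_r-\sigma$ vanishes to infinite order at $r=r_*$, and $p$ has no conjugate point at distance $r_*$.

We claim that $\inj(p)>r_*$. Otherwise $\inj(p)=r_*>0$, and Klingenberg's lemma gives a geodesic loop at $p$ of length $2r_*$, with initial direction $\theta_0$. Let $r=r_*+\eta$ with $\eta>0$ small, and let $U$ be the set of directions whose cut distance is less than $r$. Since $d(p,\exp_pr\theta_0)\le r_*-\eta$, the set $U$ contains a cap of radius $c\eta$, so $|U|\ge c\eta^m$. We have $\partial B(p,r)\subset\exp_p(r(S\setminus U))$, and all cut distances are at least $r_*$. Therefore
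$$\Area(\partial B(p,r))\le(|S|-|U|)s(r)^m+O(\eta^{m+1}),\qquad\Vol B(p,r)=\bar V(r)+O(\eta|U|).$$
Thus $\D(B(p,r))<0$ for small $\eta$. This contradicts \eqref{hyp} with $\psi=0$ and proves the claim.

Now rescale so that the radius $r_*+\eta$ becomes $1$. As $\eta\to0$, the rescaled values of $K$ stay in a compact subset of $(-\infty,\pi^2)$. The number $\epsilon$ of Theorem \ref{comparison} is $O(\eta)$ if $r_*=0$, and $o(\eta)$ if $r_*>0$. For small $\eta$, the domain $\Omega_{1-C\epsilon}$ is therefore one of those in \eqref{hyp}, and in the original scale it contains a ball $B(p,r_1)$ with $r_1>r_*$. By Theorem \ref{comparison}, $\sec_g=K$ on this ball. This contradicts the choice of $r_*$.
\end{proof}

\section{Proofs of Theorem \ref{jet} and Proposition \ref{example}}

\begin{proof}[Proof of Theorem \ref{jet}]
We may assume $k\ge6$ and, after rescaling a small ball, that Theorem \ref{comparison} applies. We always have $\gamma_r-\sigma=O(r^2)$. Suppose that $\gamma_r-\sigma=O(r^j)$ for some $2\le j\le d$. We will show that $Rm$ differs from the tensor of constant curvature $K$ by $O(r^{j-1})$. The Jacobi equation then gives $\gamma_r-\sigma=O(r^{j+1})$, and the theorem follows by induction.

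\emph{Step 1.} We claim that $R-R_0=O(r^{2j-2})$, and that its Taylor polynomial of degree $2j-2$ has nonnegative mean over $S$. Work in normal coordinates. Let $Q$ be the first nonzero homogeneous Taylor polynomial of $R-R_0$. There is nothing to prove unless it has degree $i\le2j-2$, and then $\fint_SQ\ge0$ by \eqref{avg}. We must exclude $i<2j-2$.

Let $\bar g$ be the model metric in these coordinates. Then $\zeta=g-\bar g=O(|x|^j)$, so $R'(\zeta)=R-R_0+O(|x|^{2j-2})$. For small $|z|$, the $\bar g$-ball $D$ of radius $r$ centered at $rz$ has the form $\Omega(r,\psi)$ with $\|\psi\|_{C^k}<\delta$. The quadratic error in Lemma \ref{first} is $O(r^{m+2j})$. So if $i<2j-2$,
$$\D(D)=-\frac14r^{m+2+i}\big(\widehat Q(z)+o(1)\big),\qquad\widehat Q(z)=\int_{|x-z|<1}(1-|x-z|^2)Q(x)\,dx .$$
By \eqref{avg}, $\widehat Q\le0$ near $0$. On the other hand, the spherical means of $\widehat Q$ are obtained by replacing $Q$ with $|x|^i\fint_SQ$, so they are nonnegative. Hence the polynomial $\widehat Q$ vanishes. Its top degree part is a positive multiple of $Q$, which is a contradiction.

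\emph{Step 2.} We use the notation of Section 3. Since $F(r,0)=O(r^j)$, the quantities
$$\psi_r,\qquad\hat\gamma-\sigma,\qquad N-1,\qquad sA-s'\mathrm{Id}$$
are $O(r^j)$. They are smooth up to $r=0$, so their orders of vanishing are preserved by $\partial_\theta$ and $r\partial_r$. By Step 1, $E=O(r^{m+2j})$. By \eqref{y} and \eqref{YZ}, the same bound holds for $y$, $sY'$ and $sZ'$. Step 1 and \eqref{tests} also give
$$q\ge cs^m\Big(\E+s^2\fint|\mathring A|^2\Big)-O(r^{m+2j+1}).$$
By \eqref{key} and \eqref{avg},
$$\int_0^r(r-t)t^{m-2}\Big(\E+t^2\fint_{\Sigma_t}|\mathring A|^2\Big)dt=o(r^{m+2j}).$$
So there is a sequence $t_l\to0$ along which $\E+t^2\fint|\mathring A|^2=o(t^{2j})$.

\emph{Step 3.} It follows that the Taylor coefficient of order $j$ of $s\mathring A$ vanishes. Since $s\xi=O(r^{2j})$, we get $sA-s'\mathrm{Id}=O(r^{j+1})$. Along $t_l$, the pair $(\phi,T)$ of Lemma \ref{gauge} is $O(t^j)$ in $C^{2,1/2}$ and $o(t^j)$ in $H^1$, hence $o(t^j)$ in $C^2$. So $\hat\gamma$ has sectional curvature $1+o(t_l^j)$. By \eqref{leaf},
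$$-2(\Delta_{\hat\gamma}+m)(\hat N-1)+\big(R_{\hat\gamma}-m(m-1)\big)\hat N=L\hat N+2m=O(r^{2j}).$$
Hence the Taylor coefficient of order $j$ of $N-1$ lies in $\Hone$, and $s^2\nabla^2N=-(N-1)\mathrm{Id}+o(r^j)$.

All the identities used in Step 4 of Section 3 thus hold on $\Sigma_{t_l}$, in scale invariant form, up to errors $o(t_l^j)$. So on these leaves $Rm$ differs from the tensor of constant curvature $K$ by $o(t_l^{j-2})$. The Taylor polynomial of degree $j-2$ of this difference must vanish, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
The idea is that fast angular oscillations raise the average of $R$, but are almost invisible to round spheres.

Put $t=\log(1/r)$. Let $\varphi$ be the angle in the $(\theta^1,\theta^2)$-plane. Let $b\not\equiv0$ be a smooth function on $S$ which depends only on $(\theta^1)^2+(\theta^2)^2$ and vanishes where this quantity is at most $\frac12$. Let $\chi$ be a function of Gevrey class $2$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. With $l_j=\lceil e^{20j}\rceil$, define
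$$
v=\sum_{j\ge1}e^{-j^2}\chi(t-j)\,b(\theta)\cos(l_j\varphi),\qquad z=e^{-2t^2+20t},\qquad u=v+z,
$$
and $g=dr^2+r^2e^{2u}\sigma$. Each derivative of $u$ is $O(e^{-t^2+Ct})$, so $g$ is smooth at the origin $p$. The function $v$ has mean zero on each sphere, and
$$|v|+|rv'|+|r^2v''|\le Ce^{-t^2+2t},\qquad\int_S|\nabla_\sigma v|^2\ge\int_S|\partial_\varphi v|^2\ge ce^{-2t^2+38t}.$$
By \eqref{Hdot} with $N=1$,
\begin{equation}\label{Ru}
r^2R=R_{e^{2u}\sigma}-m(m-1)-2mr^2u''-m(m+1)(2ru'+r^2u'^2).
\end{equation}
We integrate this against $e^{mu}d\sigma$. The terms linear in $v$ drop out, and since $m\ge3$,
$$r^{2-m}\int_{\partial B(p,r)}R=(m-1)(m-2)\int_Se^{(m-2)u}|\nabla_\sigma v|^2+O(t^2z)>0$$
for small $r$.

It remains to verify \eqref{hyp} for small $r_0$. Let $\Omega=\Omega(r,\psi)$, with $\|\psi\|_{C^2}<\delta$ and $\delta$ small. Let $D=\Omega(r,\psi_D)$ be the Euclidean ball with the same Euclidean volume and barycenter. Fuglede's inequality \cite{F} says that the Euclidean deficit of a nearly spherical domain controls the square of its $H^1$ distance from this ball. That is, $\D_{\mathbb R^n}(\Omega)\ge cr^m\|\psi-\psi_D\|_{H^1}^2$. Let $\mathcal V_u(\Omega)$ be the first variation of $\D(\Omega)$ at the Euclidean metric in the direction $2ur^2\sigma$, and let
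$$\eta=\sup_{B(p,2r)}(|u|+|ru'|)\le Ce^{-t^2+4t}.$$
Writing area and volume as integrals over $\theta$, we find
$$
\D(\Omega)=\D_{\mathbb R^n}(\Omega)+\mathcal V_u(\Omega)+O(r^m\eta^2),\qquad
|\mathcal V_u(\Omega)-\mathcal V_u(D)|\le Cr^m\eta\|\psi-\psi_D\|_{H^1}.
$$
Hence
\begin{equation}\label{lower}
\D(\Omega)\ge\mathcal V_z(D)+\mathcal V_v(D)-Cr^me^{-2t^2+8t}.
\end{equation}
For small $r$ we have $z',z''>0$. So by \eqref{Ru} the linearized scalar curvature in the direction of $z$ is at most $-cz/r^2$, and Lemma \ref{first} gives
$$\mathcal V_z(D)\ge cr^mz(r/e)\ge cr^me^{-2t^2+16t}.$$
Only the terms of $v$ with $|j-t|\le2$ contribute to $\mathcal V_v(D)$, since the others either vanish on $D$, or are supported inside $D$ and have mean zero. The contribution of such a term has the form $r^m\int_SG_j\,b\cos(l_j\varphi)\,d\sigma$. The functions $\psi_D$ are uniformly real analytic, so the $G_j$ are uniformly bounded in Gevrey class $2$. Repeated integration by parts in $\varphi$ bounds each integral by $Ce^{-c\sqrt{l_j}}$. Thus $|\mathcal V_v(D)|\le Cr^m\exp(-ce^{10t})$, and the right side of \eqref{lower} is positive for small $r$.
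\end{proof}

\section{The rigidity theorems for the volume element and for weighted metrics}

\begin{proof}[Proof of Theorem \ref{density}]
Since $\mathcal J>0$, the pull-back $\exp_p^*g=dr^2+f^2\gamma_r$ is a metric. The family $\gamma_r$ is smooth up to $r=0$, with $\gamma_0=\sigma$. Write $dA_{\gamma_r}=e^ud\sigma$, so that $u\ge0$. The spheres have mean curvature $H=mf'/f+u'$. Subtract from \eqref{Hdot}, with $N=1$, the same equation for $\bar g$. With $F=f^{m+1}$ this gives
\begin{equation}\label{ueq}
\frac2F(Fu')'+\frac{m+1}mu'^2+(R-\bar R)+|\mathring A|^2=\frac{R_{\gamma_r}-m(m-1)}{f^2}.
\end{equation}

Let $r_*$ be the largest radius with $\gamma_r=\sigma$ on $[0,r_*]$, and suppose $r_*<r_0$. We work on a short interval $[r_*,r_*+\eta]$, on which $\gamma_r$ is close to $\sigma$. Let $\hat\gamma=\kappa^{-2}\gamma_r$ have area $|S|$. Then $\kappa\ge1$, because $u\ge0$. The function
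$$W=e^u\big(1-\Lambda(R_{\hat\gamma}-m(m-1))\big)$$
is smooth in $(r,\theta)$ and close to $1$. By \eqref{GB},
$$\int_SWR_{\gamma_r}\,d\sigma=\kappa^{-2}\int_SWR_{\hat\gamma}\,d\sigma\le m(m-1)\int_SW\,d\sigma .$$
So \eqref{ueq} implies
\begin{equation}\label{Wu}
\int_SW(Fu')'\,d\sigma\le-\frac F2\int_SW|\mathring A|^2d\sigma\le0 .
\end{equation}
Put $U=\int_SWu\,d\sigma\ge0$. The left side of \eqref{Wu} equals
$$\Big(FU'-2F\int_SW'u\,d\sigma\Big)'+\int_S(FW')'u\,d\sigma .$$
Since $u\ge0$ and $W',W''$ are bounded, the two integrals are at most $CU$ and $C(F+|F'|)U$ in absolute value. Moreover $\int_{r_*}^r(F+|F'|)\le CF(r)$, both when $r_*=0$ and when $r_*>0$. As $u=u'=0$ at $r_*$, integration gives
$$U'(r)\le C\max_{[r_*,r]}U .$$
Since $U(r_*)=0$, we conclude that $U\equiv0$, hence $u\equiv0$. Then $\mathring A\equiv0$ by \eqref{Wu}. So $\partial_r\gamma_r=0$ on $[r_*,r_*+\eta]$, which contradicts the choice of $r_*$.
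\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
The Euclidean isoperimetric inequality implies \eqref{LSI} by Schwarz symmetrization; see \cite[Lemma 3.5]{W}. That argument uses only the coarea formula, so it applies to the locally Lipschitz metric $h$. We therefore assume \eqref{LSI}.

Write $d=d_g(p,\cdot)$ and $h=e^{2\omega(d)}g$, where $\omega(r)=-2\log s'(r/2)$. For $r>0$, $\omega'(r)$ has the sign of $K$. Away from $p$ and its cut locus,
$$e^{2\omega}R_h=R_g-R_0-2m\,\omega'(d)\Big(\Delta_gd-m\frac{s'(d)}{s(d)}\Big),$$
because $h$ is flat in the model. By \cite[Lemma 4.1]{C1}, inequality \eqref{LSI} forces $R_h\le0$ wherever $h$ is smooth. Hence
\begin{equation}\label{laplace}
K\Big(\Delta_gd-m\frac{s'(d)}{s(d)}\Big)\ge0
\end{equation}
there. Below, $\Gamma=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}$ is the Gaussian on $\mathbb R^n$.

\emph{Case $K>0$.} By \eqref{laplace}, $\mathcal J\ge s^m$ for $r<r_1:=\min\{\inj(p),r_0\}$. By Theorem \ref{density}, $B(p,r_1)$ is a model ball. Suppose that $r_1<r_0$. Then $r_1<\pi/\sqrt K$, so $p$ has no conjugate point at distance $r_1$. Hence some point $x_0$ at distance $r_1$ is joined to $p$ by at least two minimizing geodesics.

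By the first variation formula, in normal coordinates at $x_0$ we have $d(x)=r_1+\min_v\langle v,x\rangle+o(|x|)$, where $v$ runs over the final velocities of all such geodesics. After a dilation of the coordinates,
$$h_{ij}=(1+2\mu(x))\delta_{ij}+o(|x|),\qquad\mu(x)=\kappa\min_v\langle v,x\rangle,\quad\kappa>0 .$$
Take for $f^2$ the normalized product of $\Gamma$ with the square of a cut-off function equal to $1$ near $x_0$. Expanding to first order in $\mu$, we get as $\tau\to0$
$$\mathcal L_\tau(f)=(n-1)\int\Big(\frac{|x|^2}{2\tau}-n\Big)\mu\,\Gamma\,dx+o(\sqrt\tau)=(n-1)\int\mu\,\Gamma\,dx+o(\sqrt\tau),$$
where we integrated by parts and used $x\cdot\nabla\mu=\mu$. Since there are two different vectors $v$, we have $\mu(x)+\mu(-x)<0$ almost everywhere. So $\int\mu\,\Gamma\,dx=-c\sqrt\tau$ with $c>0$, which contradicts \eqref{LSI}. Thus $r_1=r_0$.

\emph{Case $K<0$.} Let $J=\mathcal J/s^m$ before the cut distance, and $J=0$ after it. By \eqref{laplace}, $J$ is nonincreasing in $r$, and $J\le1$. Use the variable $\varrho=\int_0^re^\omega=e^{\omega(r)}s(r)$, and let $\varrho_0$ correspond to $r_0$. Then $|\nabla\varrho|_h=1$ almost everywhere, and $dvol_h=J\varrho^m\,d\varrho\,d\sigma$. Let $\bar J(\varrho)$ be the mean of $J$ over $S$, extended by zero for $\varrho\ge\varrho_0$.

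Suppose that $\bar J(\varrho_1)<1$ for some $\varrho_1<\varrho_0$, and choose $\varrho_1<\varrho_2<\varrho_3<\varrho_0$. For small $\tau$,
$$\mathcal Z:=\int_{\mathbb R^n}\Gamma\,\bar J(|x|)\,dx\le1-ce^{-\varrho_2^2/4\tau}.$$
Take for $f^2$ the normalized product of $\Gamma(\varrho)$ with the square of a radial cut-off function equal to $1$ for $\varrho\le\varrho_3$. Then
$$\mathcal L_\tau(f)=\frac1{\mathcal Z}\int_{\mathbb R^n}\Big(\frac{|x|^2}{2\tau}-n\Big)\Gamma\,\bar J(|x|)\,dx+\log\mathcal Z+O\big(\tau^{-n}e^{-\varrho_3^2/4\tau}\big).$$
The function $(\frac{|x|^2}{2\tau}-n)\Gamma$ has integral zero, and changes sign once, from negative to positive. Since $\bar J$ is nonincreasing, the first term is nonpositive. So $\mathcal L_\tau(f)<0$ for small $\tau$, a contradiction.

Hence $J=1$ almost everywhere. By continuity of the cut distance, $\inj(p)\ge r_0$, and $\mathcal J=s^m$ for $r<r_0$. Theorem \ref{density} completes the proof.
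\end{proof}

\end{document}
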